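# Classification of Weingarten surfaces possessing a second zero curvature representation

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the classes of Weingarten surfaces whose Gauss equation has an irreducible zero curvature representation, with values in a simple Lie algebra, other than the Gauss–Weingarten one. The Lie algebra and the jet order are arbitrary, and no spectral parameter is assumed. One such representation is enough to force a nonremovable parameter. The classes that have one are those of Baran and Marvan and two algebraic classes with an $\mathfrak{sl}(3)$-valued linear problem. For each class we also find all simple Lie algebras that occur in representations without explicit dependence on the coordinates. The proofs do not use computer algebra.

## 1. Introduction

Every class of surfaces comes with a linear problem, the Gauss–Weingarten system. Its compatibility condition is a zero curvature representation
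$$A_y-B_x+[A,B]=0 .$$
Soliton theory requires a family of such representations, depending on a parameter that gauge transformations cannot remove. Proving that no family exists is difficult, because neither the Lie algebra nor the order of the derivatives in $A,B$ is known in advance.

For Weingarten surfaces, whose principal radii $\rho,\sigma$ are functionally dependent, Wu [15] and Finkel [5] expected only the linear Weingarten classes to be integrable. Baran and Marvan refuted this in [2]. In [3] they showed that every solution of
$$\rho_{\sigma\sigma\sigma}=\frac{3\rho_{\sigma\sigma}^2}{2\rho_\sigma}-\frac{\rho_\sigma-1}{\rho-\sigma}\,\rho_{\sigma\sigma}+\frac{2\rho_\sigma(\rho_\sigma^2-1)}{(\rho-\sigma)^2}\tag{1}$$
gives an integrable class. A machine computation by the method of [10] showed this list to be complete under four assumptions. The family has to be $\mathfrak{sl}(2)$-valued, contain the Gauss–Weingarten representation, be analytic in the parameter, and have a normal form of order at most one. Later work on integrable nets [11] also starts from the Gauss–Weingarten representation. Representations of unbounded order have been studied mainly for evolution equations, notably by Igonin and Manno [6].

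In this paper we drop all four assumptions, and the parameter as well. We prove that the Gauss equation has either exactly one irreducible representation in a simple Lie algebra or a continuum of them, and we list the classes of the second kind. We then show that, apart from three classical cases, only $\mathfrak{sl}(2)$ and $\mathfrak{sl}(3)$ occur in representations free of explicit $x,y$.

We use characteristic elements [9], their cyclic bases [13], and characteristic Lie algebras [8]. The new step is to compare the Gram matrices of the cyclic bases of different representations. The first nonzero entry of a suitable linear combination is a characteristic integral, and such integrals can be classified in all orders.

The results are stated in Section 3. Sections 4 and 5 treat the integrals, and Sections 6 and 7 prove uniqueness of the Gauss–Weingarten representation when there are none. Sections 8 and 9 deal with the integrable classes.

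## 2. Preliminaries

Our considerations are local. A *Weingarten class* is a real analytic relation $\rho(\sigma)$ with $\rho\ne\sigma$ and $\rho_\sigma\neq0$, so spheres and tubes are excluded. By [3, Proposition 1], there are curvature line coordinates with $\mathrm I=u^2dx^2+v^2dy^2$ in which $a=u/\rho$ and $b=v/\sigma$ satisfy
$$\frac{da}a=\frac{d\rho}{\sigma-\rho},\qquad \frac{db}b=\frac{d\sigma}{\rho-\sigma},\qquad ab=\frac1{\sigma-\rho}.\tag2$$
Only the Gauss equation $(a_y/b)_y+(b_x/a)_x+ab=0$ remains to be imposed.

We complexify and introduce the unknown $t$ by $dt^2=da\,db/(ab)$. A prime denotes $d/dt$. Defining $p,q$ by the first two equations below, we have
$$a'=pb,\quad b'=qa,\quad u'=pv,\quad v'=qu,\quad pq=1,\quad av-bu=1.\tag3$$
After the substitution $x\mapsto ix$, the Gauss equation reads
$$(qt_x)_x-(pt_y)_y=f,\qquad f=ab.\tag4$$

Put
$$\varphi=\frac{q'}{2q},\qquad D_\pm=q^{1/2}D_x\pm q^{-1/2}D_y,\qquad z_n=D_+^nt,\qquad\bar z_n=D_-^nt,$$
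and write $z=z_1$, $\bar z=\bar z_1$. Then $x,y,t,z_n,\bar z_n$ are coordinates on the prolonged equation, and
$$[D_+,D_-]=\varphi zD_+-\varphi\bar zD_-,\qquad D_-z=f-\varphi z^2,$$
$$D_-z_2=f'z-\varphi'z^3-3\varphi zz_2+\varphi\bar z(f-\varphi z^2).\tag5$$
By induction, for $m\ge2$,
$$D_-z_m=-(m+1)\varphi zz_m+\text{a function of }t,z_1,\dots,z_{m-1},\bar z.\tag6$$
The reflection $y\mapsto-y$ interchanges $D_+$ and $D_-$.

Let $\mathcal F$ be the field of meromorphic functions of finitely many coordinates on a connected open set, which we shrink when necessary. Functions without explicit dependence on $x,y$ are called *autonomous*. They form a subfield $\mathcal F_0$.

A *representation* is a zero curvature representation of (4) whose coefficients $A,B$ are holomorphic functions of finitely many coordinates, with values in a finite-dimensional complex Lie algebra $\mathfrak g$. It is *irreducible* if no gauge transformation, on any open subset, takes it into a proper subalgebra. It is *simple* if, in addition, $\mathfrak g$ is simple. Two representations are *equivalent* if on some open subset they differ by a gauge transformation and an isomorphism of Lie algebras.

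A direct sum of pairwise inequivalent simple representations is irreducible. Indeed, by Goursat's lemma, a proper subalgebra that projects onto every summand projects onto the graph of an isomorphism in some pair of summands.

We put $A_\pm=q^{1/2}A\pm q^{-1/2}B$ and $\nabla_\pm=D_\pm-A_\pm$. These operators act on $\mathcal F\otimes M$ for every $\mathfrak g$-module $M$, in particular for the adjoint one.

## 3. The classification result

Relations are listed up to scaling, offsetting $(\rho,\sigma)\mapsto(\rho+T,\sigma+T)$, and the interchange of $\rho$ and $\sigma$.

**Proposition 1.** *For a Weingarten class the following are equivalent.*

*(a) The Gauss equation has a simple representation inequivalent to the Gauss–Weingarten one.*

*(b) It has a holomorphic one-parameter family of pairwise inequivalent simple representations.*

*(c) The class satisfies (1), or it is one of the two classes*
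$$\rho=\frac2{3\tau\pm\tau^3},\qquad\sigma=\frac{3\tau^2\pm1}{2\tau^3}.\tag7$$

**Proposition 2.** *The Lie algebras of the autonomous simple representations are:*

*(a) all simple Lie algebras, for the classes $\rho+\sigma=0$, $\rho-\sigma=\sin(\rho+\sigma)$ and $\rho-\sigma=\sinh(\rho+\sigma)$;*

*(b) $\mathfrak{sl}(2)$ alone, for all other solutions of (1);*

*(c) $\mathfrak{sl}(2)$ and $\mathfrak{sl}(3)$, for the classes (7).*

*In cases (b) and (c), all but finitely many equivalence classes belong to the families constructed in Section 8.*

**Remark 1.** Any representation can be gauged into a subalgebra $\mathfrak h$ in which it is irreducible. Its projections to the simple quotients of $\mathfrak h$ are then simple. Hence, outside the list in Proposition 1, either $\mathfrak h$ is solvable or its semisimple quotient is $\mathfrak{sl}(2)$ and carries the Gauss–Weingarten representation.

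## 4. Characteristic integrals

The operators $D_\pm$ do not commute, so we parameterize the characteristics. Let $D=rD_+$ and $\bar D=\bar rD_-$, where
$$D_-r=\varphi zr,\qquad D_+\bar r=\varphi\bar z\bar r.\tag8$$
Then $[D,\bar D]=0$. Let $\mathcal K$ be the field obtained from $\mathcal F$ by adjoining the indeterminates $r_j=D^jr$ and $\bar r_j=\bar D^j\bar r$, $j\ge0$. An *integral* is a solution of $\bar DJ=0$.

**Proposition 3.** *Suppose that $\mathcal K$ contains a nonconstant integral. Then either $\varphi/f$ is constant, or*
$$(\varphi'/\varphi)'=\varphi^2,\qquad \big(\varphi^{-3}(\varphi^2f)'\big)'=3\varphi f.\tag9$$

*Proof.* Put $s=Dt$, $\bar s=\bar Dt$ and $s_j=D^js$. Then
$$\bar Dr=\varphi s\bar r,\qquad \bar Ds=D\bar s=fr\bar r,\qquad D\bar r=\varphi r\bar s .$$
Inspection of the highest barred variables shows that an integral $J$ depends only on $x,y,t,r_j,s_j$. Give $r_j$ and $s_j$ the weight $j+1$. On functions of these variables, $\bar D=\bar s\,\mathcal T+\bar r\,\mathcal V$, where
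$$\mathcal T=\partial_t+\cdots,\qquad\mathcal V=q^{1/2}\partial_x-q^{-1/2}\partial_y+\cdots .$$
The dots stand for weight-preserving polynomial vector fields in $r_j,s_j$ with coefficients depending on $t$. Both $\mathcal T$ and $\mathcal V$ annihilate $J$.

*Step 1: passing to polynomials.* Replacing $J$ by $DJ$ if necessary, we may assume that $J$ depends on some $r_j$ or $s_j$. Fix a generic $t_0$. The fields $\mathcal V_i=(\operatorname{ad}\mathcal T)^i\mathcal V$ at $t_0$ act on the variables $r_j,s_j$ up to the order of $J$. They preserve weight, so they generate a finite-dimensional linear Lie algebra $\mathfrak l$. Their commutators have no $x,y$ components. Hence $J$, with $x,y,t$ frozen, is a nonconstant invariant of $[\mathfrak l,\mathfrak l]$.

The derived algebra of a linear Lie algebra is algebraic [4, §7]. Rational invariants of an algebraic group acting on an irreducible variety separate orbits in general position [12]. Since $J$ excludes an open orbit, $[\mathfrak l,\mathfrak l]$ has a nonconstant rational invariant.

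Its numerator and denominator are eigenvectors of $[\mathfrak l,\mathfrak l]$. The eigenvalues vanish, because the radical of $[\mathfrak l,\mathfrak l]$ acts nilpotently. So there are invariant polynomials of some positive weight. On these, $\mathfrak l$ acts by commuting operators and has a common eigenvector $P$.

Extend $P$ in $t$ by solving the linear equation $\mathcal TP=0$. Then every $\mathcal T^i\mathcal VP=\mathcal V_iP$ is proportional to $P$ at $t_0$, and therefore
$$\bar DP=\chi(t)\,\bar rP.\tag{10}$$

*Step 2: bounding the order.* Among the nonzero weighted homogeneous polynomials satisfying an equation (10), choose $P$ of least positive weight. Reparameterizations of the characteristics act by the derivations
$$L_kr_j=\binom{j+1}{k+1}r_{j-k},\qquad L_ks_j=\binom{j+1}{k+1}s_{j-k},\qquad k\ge1.$$
These commute with $\bar D$, lower the weight and preserve the ordinary degree. Hence $L_kP=0$ for all $k$. Let $n$ be the largest index occurring in $P$, and assume that $\varphi/f$ is nonconstant.

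If $n=0$, then $P_t=0$ and $\varphi sP_r+frP_s=\chi P$. So $P$ is an eigenvector of both nilpotent operators $s\partial_r$ and $r\partial_s$, which is impossible.

Thus $n\ge1$. From $L_nP=0$ we get $P_{s_n}=rQ$ and $P_{r_n}=-sQ$ for a polynomial $Q\ne0$. Differentiating (10) in $s_n$ gives $\bar D(rQ)-\varphi\bar rsQ=\chi\bar rrQ$, that is, $\bar DQ=\chi\bar rQ$. By minimality $Q$ has weight zero, so $Q$ is constant and $\chi=0$. We may therefore assume
$$P=rs_n-sr_n+\text{terms with lower indices}.$$

Suppose that $n\ge2$, and let $\gamma$ be the coefficient of $r_1s_{n-1}$ in $P$. The coefficient of $rs_{n-1}$ in $L_1P$ is $\gamma+\binom{n+1}2$. The coefficient of $r_1s$ in $L_{n-1}P$ is $\gamma-(n+1)$. They cannot both vanish, so $n=1$.

*Step 3: the integral of weight three.* Now $P=r^3(z_2+c_3z^3+c_2z^2+c_1z+c_0)$ with $c_i=c_i(t)$. By (5) and (8), the equation $\bar DP=0$ is equivalent to
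$$c_1=c_3=0,\quad c_2'=\varphi^2,\quad c_0'=-\varphi f,\quad\varphi'=c_2\varphi,\quad f'+2c_2f+3\varphi c_0=0.\tag{11}$$
Eliminating $c_0$ and $c_2$ gives (9). ∎

## 5. Solution of the governing equations

**Proposition 4.** *The quotient $\varphi/f$ is constant exactly for the classes (1). The other classes satisfying (9) are exactly the classes (7).*

*Proof.* Put $\xi=\rho-\sigma$ and $\eta=\rho_\sigma$. By (2), $t_\sigma^2=-\eta/\xi^2$, $q^2=-b^2/(\eta a^2)$ and $f=-1/\xi$. Hence
$$(\varphi/f)^2=-\Theta^2/16,\qquad\Theta=\xi^2\eta_\sigma\eta^{-3/2}-2\xi(1+\eta)\eta^{-1/2}.\tag{12}$$
The derivative $\Theta_\sigma$ is $\xi^2\eta^{-3/2}$ times the difference of the two sides of (1). This proves the first claim.

Up to a shift of $t$, the solutions of (9) are
$$\varphi=\frac\kappa{\sinh\kappa t},\qquad f=\varphi\,\big(C_1+C_2(\cosh^3\kappa t-3\cosh\kappa t)\big),$$
and $\varphi=\pm1/t$, $f=C_1/t+C_2t^3$. Here $C_2\ne0$, since $\varphi/f$ is nonconstant.

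From (3) we get $f'=qa^2+pb^2$ and $f''=4f+2\varphi(qa^2-pb^2)$, whence
$$(f''-4f)^2=4\varphi^2(f'^2-4f^2).$$
Letting $\kappa t\to+\infty$, or $t\to\infty$ in the rational case, we find $f''/f\to4$. This excludes the rational case and forces $\kappa^2=1$.

Write $\tau=\tanh(t/2)$ and $\omega=\cosh t$. After rescaling $x,y$ we have $q=\tau^2$. The system $a'=pb$, $b'=qa$ then has the basis of solutions
$$(a,b)=\big(\omega+2,\ \tau(\omega-1)\big),\qquad(\tilde a,\tilde b)=\big((\omega+1)/\tau,\ \omega-2\big).\tag{13}$$
The products $ab$ and $\tilde a\tilde b$ are odd in $t$, as $f$ must be, whereas $a\tilde b+\tilde ab=2\omega^2-5$ is even. So the solution belonging to our class is proportional to one of the two in (13). Up to sign, they are exchanged by $t\mapsto t+i\pi$ together with $a\leftrightarrow b$, and we take the first.

Thus $a=(3-\tau^2)/(1-\tau^2)$ and $b=2\tau^3/(1-\tau^2)$. Integrating (2) gives (7) with the lower sign, up to complex scaling and offsetting. To find the real forms, compute the invariants
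$$\eta=-\frac{4\tau^2}{(3-\tau^2)^2},\qquad\zeta=\frac{\xi\eta_\sigma}\eta=\frac{2(3+\tau^2)(1-\tau^2)}{(3-\tau^2)^2}.$$
They give $\tau^2=-6\eta/(\zeta+2-4\eta)$, so $\tau^2$ is real for a real class. Real $\tau$ gives the lower sign in (7), and imaginary $\tau$ gives the upper sign.

Conversely, (13) satisfies (11) with $c_2=-\coth t$ and $c_0=-b$, and $f/\varphi=\omega^3-3\omega+2$ is nonconstant. ∎

**Remark 2.** One focal surface has the metric $d\sigma^2+dx^2/b^2$. For the upper sign in (7), with $R=1/\tau$, this is $\frac94(1+R^2)^2(dR^2+R^2d\theta^2)$, the metric of Enneper's surface. Tzitzeica arrived at his own $\mathfrak{sl}(3)$-integrable surfaces through a bending problem [14], so we claim no priority for the classes (7) themselves.

## 6. Normal forms and Gram sequences

The next two propositions hold in either of the following settings.

* **Setting A.** The field $\mathcal K$ has no nonconstant integral on any open set.
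* **Setting B.** The functions $r,\bar r\in\mathcal F_0$ are particular nonzero solutions of (8), and $\mathcal F_0$ has no nonconstant integral on any open set. Representations are autonomous, and both $\mathcal F$ and $\mathcal K$ are to be read as $\mathcal F_0$.

By reflection, the kernel of $D$ is then also $\mathbb C$. The operators $\nabla=r\nabla_+$ and $\bar\nabla=\bar r\nabla_-$ commute.

**Proposition 5.** *Consider an irreducible representation with $\mathfrak g$ semisimple. Every subspace of $\mathcal F\otimes\mathfrak g$ invariant under one of the operators $\nabla_\pm$ is an ideal.*

*Proof.* By symmetry it suffices to treat $\nabla_-$. We first show that $\mathcal K\otimes M$ has no $\bar\nabla$-invariant line if the finite-dimensional module $M$ has no trivial summand.

Suppose that $\bar\nabla e=\mu e$ with $e\ne0$. Put $e_j=\nabla^je$, and let $e_N=\sum_{j<N}c_je_j$ be the first linear dependence. We have $\bar\nabla e_j=\mu e_j+j(D\mu)e_{j-1}+\cdots$. Applying $\bar\nabla$ to the dependence therefore gives $\bar Dc_{N-1}=ND\mu$.

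Consequently $\nabla-c_{N-1}/N$ commutes with $\bar\nabla-\mu$. The kernel of the latter is a nonzero finite-dimensional complex vector space, so it contains an eigenvector of the former. This vector spans a line invariant under both $\nabla_\pm$. The affine coordinates of the line satisfy Riccati equations over $\mathcal F$. Inspection of the highest $r_j,\bar r_j$ shows that they lie in $\mathcal F$.

We obtain a map into $\mathbb P(M)$ whose total derivatives are tangent to the orbits of the group of $\mathfrak g$. Take the Zariski closure of the union of the orbits it meets. The rational invariants of this variety pull back to integrals, hence to constants. By [12], the map locally takes values in one orbit. A gauge transformation then makes the line constant and takes $A,B$ into its stabilizer. The stabilizer is a proper subalgebra, a contradiction.

Now let $W\subset\mathcal F\otimes\mathfrak g$ be $\nabla_-$-invariant of dimension $n$. The invariant line $\bigwedge^nW$ projects to zero in the nontrivial summands of $\bigwedge^n\mathfrak g$. So it is annihilated by $\mathfrak g$, and $W$ is an ideal. ∎

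**Proposition 6.** *Every simple representation is gauge equivalent to one of the form*
$$A=X-pt_yH,\qquad B=Y-qt_xH,\tag{14}$$
*where $X,Y$ depend only on $x,y,t$, and $H\ne0$ depends only on $x,y$.*

*Proof.* The zero curvature condition is
$$D_-A_+-D_+A_-+[A_+,A_-]+\varphi zA_+-\varphi\bar zA_-=0.\tag{15}$$
Let $A_\pm$ involve $z_i$ for $i\le m$ and $\bar z_j$ for $j\le n$, where $m,n\geq1$. The coefficients of $z_{m+1}$ and $\bar z_{n+1}$ show that $A_-$ is free of $z_m$ and $A_+$ is free of $\bar z_n$.

Suppose that $m\ge2$ or $m=n=1$. Differentiating (15) twice in $z_m$ and using (5), (6), we get
$$\nabla_-\,\partial_{z_m}^2A_+=(2m+1)\varphi z\,\partial^2_{z_m}A_+ .$$
By Proposition 5 there is no invariant line, so $A_+$ is affine in $z_m$. Let $K$ be the coefficient of $z_m$.

If $m\ge2$, a gauge transformation $\Phi$ with $\partial\Phi/\partial z_{m-1}=-\Phi K$, depending on the same variables as $K$ and on $z_{m-1}$, lowers $m$ without raising $n$. Repeating this step and its reflection, we reach $m=n=1$.

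Now $A_+=zK+U$ and $A_-=\bar z\bar K+\bar U$, with coefficients depending on $x,y,t$. A gauge transformation with $\Phi_t=-\frac12\Phi(K+\bar K)$ achieves $\bar K=-K=:H$. The coefficient of $z\bar z$ in (15) gives $H_t=0$. If $H=0$, the representation depends only on $x,y$ and is gauge trivial. ∎

The rest of this section holds for every class and every Lie algebra. We call (14) a *normal form*. Up to normalization, $H$ is its characteristic element.

Let subscripts $1,2$ denote the derivatives $\partial_x-\operatorname{ad}X$ and $\partial_y-\operatorname{ad}Y$. The zero curvature condition for (14) is
$$X_t=pH_2,\qquad Y_t=qH_1,\qquad Y_x-X_y+[Y,X]=fH.\tag{16}$$
In the autonomous case $H$ is constant, and this reads
$$X'=p[H,Y],\qquad Y'=q[H,X],\qquad[Y,X]=fH.\tag{17}$$

From (16) we obtain
$$\partial_tH_1=p[H,H_2],\quad\partial_tH_2=q[H,H_1],\quad H_{12}=H_{21},\quad qH_{11}-pH_{22}=f'H.\tag{18}$$
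The last identity is the $t$-derivative of the third equation in (16). It follows that $q(D_x-\operatorname{ad}A)^2H-p(D_y-\operatorname{ad}B)^2H=f'H$, or equivalently
$$\nabla_+\nabla_-H=\varphi z\nabla_+H+f'H.\tag{19}$$

Given a normal form and an invariant symmetric bilinear form on $\mathfrak g$, define the *Gram sequence*
$$k_n=\langle H,\nabla_+^nH\rangle,\qquad n\ge0 .$$
By the Leibniz rule, it determines all products $\langle\nabla_+^iH,\nabla_+^jH\rangle$ linearly. Gram sequences form a complex vector space, since we can take direct sums and rescale the bilinear forms.

**Proposition 7.** *(a) An autonomous normal form in a simple algebra is irreducible if $H$ and the values of $X'$ generate the algebra.*

*(b) Equivalent simple normal forms have the same Gram sequence with respect to the Killing form.*

*Proof.* Let $W\subset\mathcal F\otimes\mathfrak g$ be invariant under both $\nabla_\pm$. Its Grassmann coordinates satisfy Riccati equations, and inspection of the highest variables shows that they depend only on $x,y,t$. The coefficients of $z$ and $\bar z$ show that both operators $\partial_t\pm\operatorname{ad}H$ preserve $W$. Hence $W$ depends only on $x,y$ and is invariant under $H$. It is then also invariant under $X_t$ and $Y_t$.

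For (a), a reduction to a subalgebra provides such a $W$, which must be an ideal. For (b), take for $W$ the graph of the equivalence in the direct sum. Its invariance under $H$ means that the equivalence matches the two characteristic elements. ∎

**Proposition 8.** *Let $k_n$, $n\geq1$, be the first nonzero term of a Gram sequence. Then $n$ is even and $r^{n-2}k_n$ is an integral.*

*Proof.* Put $h_i=\nabla^iH$. Then $\langle h_i,h_j\rangle=0$ for $i+j<n$, and $\langle h_i,h_{n-i}\rangle=(-1)^ir^nk_n$. By symmetry, $n$ is even.

Let $e=\nabla_-H-\varphi zH$. By (19), $\nabla e$ is a multiple of $H$. Since $k_0=0$, we have $\langle e,H\rangle=0$. Successive differentiation gives $\langle e,h_i\rangle=0$ for $i\le n$.

Moreover, $\bar\nabla h_i=\nabla^i(\bar r\varphi zH+\bar re)$ equals $\bar r\varphi z\,h_i$ modulo $e,h_0,\dots,h_{i-1}$. Therefore
$$\bar D\langle h_0,h_n\rangle=2\bar r\varphi z\,\langle h_0,h_n\rangle .$$
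By (8), $r^2$ satisfies the same equation. ∎

## 7. Uniqueness of the Gauss–Weingarten representation

Let $(a_1,b_1)$ and $(a_2,b_2)$ solve the system
$$a_i'=\kappa pb_i,\qquad b_i'=\kappa qa_i,\tag{20}$$
and suppose that $a_1b_2+a_2b_1=2\kappa f$. Then (17) is solved by
$$H=\frac\kappa2\begin{pmatrix}1&0\\0&-1\end{pmatrix},\quad X=\frac12\begin{pmatrix}0&a_1\\a_2&0\end{pmatrix},\quad Y=\frac12\begin{pmatrix}0&b_1\\-b_2&0\end{pmatrix}.\tag{21}$$
For $\kappa\ne0$ this representation is simple, by Proposition 7. With $U=q^{1/2}X+q^{-1/2}Y$, we have
$$k_2/k_0=2\operatorname{tr}U^2=qa_1a_2-pb_1b_2-(a_1b_2-a_2b_1).\tag{22}$$
The Gauss–Weingarten representation is the case $\kappa=1$, $(a_i,b_i)=(a,b)$.

We also need its extension to the Euclidean algebra $\mathfrak{sl}(2)\otimes\mathbb C[\varepsilon]$, $\varepsilon^2=0$. It is given by
$$\kappa=1,\qquad a_{1,2}=a\pm\varepsilon u,\qquad b_{1,2}=b\pm\varepsilon v.\tag{23}$$
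Write the trace form as $\beta_0+\varepsilon\beta_1$. For $\beta_0$ we have $k_0=\frac12$. For $\beta_1$ we have $k_0=0$ and, by (22), $k_2=av-bu=1$.

**Proposition 9.** *In Setting A, every simple representation is equivalent to the Gauss–Weingarten one.*

*Proof.* We may work with normal forms. Note that $\varphi\neq0$, since otherwise $r$ is an integral.

*Step 1.* Suppose that a Gram sequence has $k_0=0$. By Proposition 8, either it vanishes or $k_2$ is a nonzero constant. Hence the sequences with $k_0=0$ form a space of dimension at most one.

*Step 2.* In a direct sum of pairwise inequivalent simple representations, the elements $\nabla_+^jH$ span everything. Indeed, their span is an ideal by Proposition 5, and every component of $H$ is nonzero. Consequently, the Killing Gram sequences of the summands are linearly independent.

*Step 3.* We show that $k_0$ is constant for a simple representation. The $t$-derivative of the last identity in (18) is
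$$2\varphi(qH_{11}+pH_{22})+4[H_1,H_2]=f''H .$$
Therefore $H_{11}=\gamma_1H+\gamma_2[H_1,H_2]$, where the $\gamma_i$ depend only on $t$. For $G=\langle H_1,H_1\rangle$ and $Z=\langle H,[H_1,H_2]\rangle$ we get
$$G_x=\gamma_1\partial_xk_0,\qquad G_t=-2pZ,\qquad\partial_x^2k_0=2G+2\gamma_1k_0+2\gamma_2Z .$$
The first two equations give $-2pZ_x=\gamma_1'\partial_xk_0$. The third then gives
$$\partial_x^3k_0=(4\gamma_1-q\gamma_2\gamma_1')\,\partial_xk_0 .$$
Fixing $t$, we see that the $x$-translates of $k_0$ span a space of dimension at most three.

If $\partial_xk_0\ne0$, take five small $x$-translates of the representation with distinct $k_0$. They are pairwise inequivalent by Proposition 7. By Step 2, their Gram sequences span a five-dimensional space. Its subspace $k_0=0$ has dimension at least two, contrary to Step 1. The same argument applies to $y$.

*Step 4.* Suppose that a simple representation in $\mathfrak g$ is inequivalent to the Gauss–Weingarten one. Form its direct sum with (23). Use the Killing form on $\mathfrak g$ and the form $C_0\beta_0+C_1\beta_1$ on the second summand.

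By Step 3, we can choose $C_0$ so that $k_0=0$. Then $k_2$ is constant, and we can choose $C_1$ so that $k_2=0$. By Step 1, the whole sequence vanishes. So the span $W$ of the $\nabla_+^jH$ is isotropic.

By Step 2, $W$ projects modulo $\varepsilon$ onto $\mathcal F\otimes(\mathfrak g\oplus\mathfrak{sl}(2))$. Hence, for any $g_1,g_2\in\mathfrak g$, it contains elements $(g_1,\varepsilon w_1)$ and $(g_2,\varepsilon w_2)$. Their product is the Killing product of $g_1$ and $g_2$. So the Killing form of $\mathfrak g$ vanishes, a contradiction. ∎

**Remark 3.** Steps 1–3 do not use the relation $f=ab$. Thus any equation $(qt_x)_x-(t_y/q)_y=f\neq0$ with three pairwise inequivalent simple representations satisfies the conclusion of Proposition 3. The number three cannot be lowered. Weingarten surfaces in the unit 3-sphere have $f=ab+uv$, and (23) with $\varepsilon=\pm i$ gives two inequivalent representations for a generic relation.

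## 8. The spectral parameter

**The classes (1).** Their integrability is due to Baran and Marvan [3], but we need the family in normal form. Let $\varphi=cf$. By (3), both $q-cb^2$ and
$$d=qa^2-pb^2-cf^2\tag{24}$$
are constant.

Let $\kappa^2=1+c\lambda\ne0$. The functions $a^2-\lambda p$, $2\kappa f$, $b^2+\lambda q$ solve the symmetric square of (20). Factorizing the corresponding binary quadratic form at one value of $t$, we obtain solutions of (20) with
$$a_1a_2=a^2-\lambda p,\qquad a_1b_2+a_2b_1=2\kappa f,\qquad b_1b_2=b^2+\lambda q .$$
The constant $\nu=\frac12(a_1b_2-a_2b_1)$ can be either root of $\nu^2=\lambda(\lambda-d)$. Formula (21) gives simple representations with
$$k_2/k_0=cf^2+d-2(\lambda+\nu).$$
By Proposition 7, those with different values of $\lambda+\nu$ are inequivalent.

**The classes (7).** Use (13), and let $\lambda^2-\mu^2=1$. Put
$$S=\sinh\tfrac t2,\qquad C=\cosh\tfrac t2,\qquad\alpha=\sqrt2\mu/S,\qquad\beta=\sqrt2\mu/C .$$
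Take $H=\operatorname{diag}(\frac12,0,-\frac12)$ and
$$X=\frac12\begin{pmatrix}\lambda&\alpha&\lambda a+\mu\tilde a\\ \alpha&-2\lambda&\alpha\\ \lambda a-\mu\tilde a&\alpha&\lambda\end{pmatrix},\qquad Y=\frac12\begin{pmatrix}\mu&-\beta&\lambda b+\mu\tilde b\\ \beta&-2\mu&-\beta\\ \mu\tilde b-\lambda b&\beta&\mu\end{pmatrix}.$$
Each pair $(X_{ij},Y_{ij})$ solves (20) with $\kappa=H_{ii}-H_{jj}$. This gives the first two equations in (17). The third reduces to the identities
$$ab-\tilde a\tilde b=\frac2{SC},\qquad\frac bS-\frac aC=-\frac3C,\qquad\frac{\tilde b}S-\frac{\tilde a}C=-\frac3S .$$

For $\mu\ne0$, the $\operatorname{ad}H$-eigencomponents of $X'$ include nonzero multiples of $e_{12}+e_{23}$, $e_{21}+e_{32}$ and $e_{13}$. These generate $\mathfrak{sl}(3)$, so the representation is simple. Using the trace form, we find
$$\operatorname{tr}U^2=2\tau^2a,\qquad\det U=(\lambda+\mu)b,\qquad k_2=2\tau^2a-\tfrac32\big(\tau^2-1+(\lambda+\mu)^2\big).\tag{25}$$
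So representations with different values of $(\lambda+\mu)^2$ are inequivalent.

*Proof of Proposition 1.* If (c) holds, the families above give (a) and (b). If (c) fails, Propositions 3 and 4 place us in Setting A. Proposition 9 then excludes both (a) and (b). ∎

## 9. The Lie algebras of the integrable classes

For the classes (1) and (7), respectively, the first equation in (8) has the solution
$$r=(1-cz^2)^{-1/2},\qquad r=(z_2-z^2\coth t-b)^{-1/3}.\tag{26}$$
Reflection gives $\bar r$.

The classes in Proposition 2(a) are exactly the solutions of (1) with $d=0$. Indeed, (24) implies
$$(c+d\xi^2)^2=-\xi^2(1+\eta)^2/\eta .$$
If $\xi$ is constant, then $\eta=1$ and $c^2=-\xi^2$ by (12), so $d\ne0$. Otherwise $d=0$ exactly when the right-hand side is constant. That equation is solved in [3, Case 2.2.1.2] and gives the three stated classes.

**Proposition 10.** *The classes (1) with $d\ne0$ and the classes (7) are in Setting B.*

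*Proof.* A nonconstant autonomous integral $J$ yields a second independent integral $DJ$, and reflection yields two for the other characteristic. The equation is then Darboux integrable. For such equations the Laplace sequence of the linearization terminates in both directions [1, 7]. The same then holds along every solution, and also for the adjoint equation $q\psi_{xx}-p\psi_{yy}=f'\psi$. We exhibit a solution for which it fails.

Let $t$ depend only on $x$, and put $dw=p\,dx$. Then (4) is solved by $t_w^2=b^2+E$, with $E$ constant. The substitution $\psi=q^{1/2}\chi$ gives
$$\chi_{ww}-\chi_{yy}=V\chi,\qquad V=qf'-\varphi qf+(b^2+E)(\varphi^2-\varphi').$$
The Laplace invariants satisfy $l_{-1}=l_0=V$ and
$$l_{n+1}=2l_n-l_{n-1}-(\log l_n)_{ww}.$$

If $V$ is a nonzero constant, they never vanish. Suppose instead that $V$ is a nonconstant elliptic function with leading term $2(w-w_0)^{-2}$ at every pole. Termination would give $V=(\log F)_{ww}$ with $F$ elliptic. All residues of the elliptic function $F_w/F$ would then equal $-2$, which is impossible. It remains to show that one of these two cases occurs.

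For the classes (1), put $\upsilon=pb^2$ and let $\gamma$ be the constant $q-cb^2-cE$. We have $\upsilon'=2f(1-c\upsilon)$ and $f^2(1-c\upsilon)=\upsilon(\upsilon+d)$. Hence
$$V=\gamma(2\upsilon+d),\qquad\upsilon_w^2=4\upsilon(\upsilon+d)(\gamma\upsilon+E).$$
If $q\ne cb^2$, then $\upsilon$ is nonconstant and the cubic has distinct roots for generic $E$. So $V$ is elliptic of the required kind. If $q=cb^2$, then $\upsilon=1/c=-d$ and $V=-E$.

For the classes (7), put $E=1$ and $\upsilon=2/(\omega-1)$. Then
$$V=8/\upsilon^2+\upsilon/2,\qquad\upsilon_w^2=\upsilon^3+\upsilon^2+4,$$
and $V$ is again elliptic of the required kind. ∎

*Proof of Proposition 2.* (a) Let $d=0$. Then $f'^2=c^2f^4+4f^2$. By (5) and (11), there is an autonomous integral $J$ of degree one in $z_2$:
$$J=z_2-\frac{f'}{2f}z^2\quad(c=0),\qquad J=r^3\Big(z_2+\frac{f'}f\Big(z^2-\frac1c\Big)\Big)\quad(c\neq0).$$
Every simple Lie algebra has two generators $E_1,E_2$. Put $A_+=(J^2E_1+J^3E_2)/r$ and $A_-=0$. This solves (15).

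The Grassmann coordinates of a subspace invariant under both $\nabla_\pm$ depend only on $x,y,t,z$. Their $D_+$-derivatives are therefore affine in $z_2$. The coefficients of $z_2^3$ and $z_2^2$ show that the subspace is invariant under $E_1$ and $E_2$. So it is an ideal, and the representation is simple.

(b), (c) By Propositions 6 and 10, it suffices to consider solutions of (17). They obey linear equations in $t$, so they continue analytically wherever $p,q$ do.

In case (b), put $m=2$, $N=3$, and fix any $t_0$. In case (c), put $m=6$, $N=8$, and choose $t_0$ with $\cosh t_0=-2$, so that $a=0$ and $b\ne0$ there. Let a hat denote the value at $t=t_0$, $z_1=z_2=\dots=0$. Then
$$\hat k_n=\langle H,(-\operatorname{ad}\hat U)^nH\rangle .$$

*Step 1: the values at one point determine the sequence.* In an autonomous Gram sequence, $k_0$ is constant. If $k_0=0$, the first nonzero term is $k_i=\mathrm{const}\cdot r^{2-i}$ with $i$ even, by Proposition 8. Since $k_i$ is polynomial in $z_2$, formula (26) gives $i\equiv2\pmod m$ and $\hat k_i\ne0$.

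Hence $k_n$ is a linear combination of $\hat k_0$ and the $\hat k_{2+mj}$ with $2+mj\le n$. Its coefficients lie in $\mathcal F_0$ and do not depend on the sequence.

*Step 2: comparison with the families.* Normalize the forms in the families of Section 8 by $k_0=1$. Then
$$\hat k_{2+mj}=\ell(\Lambda)\Lambda^j,$$
where $\ell$ is a polynomial of degree one. In case (b), $\Lambda=2\operatorname{tr}\hat U^2$ and $\ell=\Lambda$. In case (c), (25) shows that the eigenvalues of $\hat U$ are the cube roots of $\det\hat U$. So $(\operatorname{ad}\hat U)^7=\Lambda\operatorname{ad}\hat U$ with $\Lambda=-27(\det\hat U)^2$, and (25) also gives $\ell$. In both cases, the simple members of the family realize all but finitely many values of $\Lambda$.

By Step 1, the Gram sequence of the family consists of polynomials $K_n\in\mathcal F_0[\Lambda]$.

Now take any simple solution of (17), with values in $\mathfrak g$ and with the Killing form. Define a linear functional $\vartheta$ on $\mathbb C[\Lambda]$ by
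$$\vartheta(1)=\langle H,H\rangle,\qquad\vartheta(\ell F)=\big\langle H,(\operatorname{ad}\hat U)^2F\big((\operatorname{ad}\hat U)^m\big)H\big\rangle,$$
and extend it $\mathcal F_0$-linearly. By Step 1, $k_n=\vartheta(K_n)$. Let $\Pi$ be the product of $\ell$ and the characteristic polynomial of $(\operatorname{ad}\hat U)^m$. Then $\vartheta$ vanishes on all multiples of $\Pi$.

*Step 3: bounding the dimension.* Let $\mathcal D=\mathcal F_0[D_+]$ be the ring of differential operators, acting in each representation through $\nabla_+$. The family defines a form $(P,Q)=\langle PH,QH\rangle$ on $\mathcal D[\Lambda]$, with values in $\mathcal F_0[\Lambda]$ and of rank at most $N$. Its radical is a left ideal and contains a nonzero operator $L$ of order at most $N$. After cancelling common factors, $L(\Lambda_0)\ne0$ for every $\Lambda_0\in\mathbb C$.

Let $\mathcal I$ be the left ideal generated by $L$ and $\Pi$. For $P\in\mathcal D\cap\mathcal I$, the given representation satisfies
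$$\langle PH,QH\rangle=\vartheta\big((P,Q)\big)=0\qquad\text{for all }Q\in\mathcal D .$$
By Proposition 5, $\mathcal F_0\otimes\mathfrak g=\mathcal DH$ is a simple $\mathcal D$-module. The Killing form is nondegenerate, so $PH=0$. Thus $\mathcal DH$ is a subquotient of $\mathcal D[\Lambda]/\mathcal I$.

The linear factors $\Lambda-\Lambda_i$ of $\Pi$ give a filtration of $\mathcal D[\Lambda]/\mathcal I$ whose factors are quotients of the modules $\mathcal D/\mathcal DL(\Lambda_i)$. So $\mathcal DH$ is a composition factor of one of these modules, and $\dim\mathfrak g\le N$. This leaves $\mathfrak{sl}(2)$ in case (b), and $\mathfrak{sl}(2)$ or $\mathfrak{sl}(3)$ in case (c). All of them occur.

*Step 4: equivalence.* Simple representations with isomorphic $\mathcal D$-modules are equivalent. Otherwise the graph of the isomorphism would contradict Proposition 5 for their direct sum.

If $\Lambda_i$ belongs to a simple member of the family, then $L(\Lambda_i)$ annihilates that member's $H$. By dimension, $\mathcal D/\mathcal DL(\Lambda_i)$ is then its module, and the given representation is equivalent to that member. The finitely many other values of $\Lambda_i$ supply only finitely many composition factors. ∎

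## 10. Conclusions and future work

For Weingarten surfaces in Euclidean space, a single additional simple representation is equivalent to a nonremovable spectral parameter. The list of [3] becomes complete, for all simple Lie algebras and all jet orders, once the two classes (7) are added.

Proposition 1 allows explicit dependence on $x,y$, whereas Proposition 2 does not. We have not listed the finitely many exceptions in Proposition 2, nor treated parameters that exist only to a finite formal order.

Proposition 8 uses nothing but equation (19) for the characteristic element. It is natural to ask for which other hyperbolic equations of surface theory a bounded number of representations already forces integrability.
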